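# Locating regime boundaries of recurrent diffusions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion in $\mathbb R^d$ changes its speed across an unknown interface and is observed at the times $0,\Delta,\dots,n\Delta$. Its other coefficients are unknown and merely measurable, and neither ergodicity nor self-similarity is assumed. We show that the attainable accuracy depends on the long-run behavior only through the expected time $G$ spent near the interface. For $d=1$, we construct a threshold estimator from the unordered observations alone. It converges at rate $\Delta/G$, has a universal self-normalized limit and yields asymptotically exact confidence intervals. It attains the local asymptotic minimax constant of the model in which only the threshold is unknown. For $d\ge2$, an interface of smoothness $s\ge1$ can be located with uniform error of order $h^s$ if and only if $G$ is at least of order $\log(1/h)\,(\Delta h^{-(s+d-1)}+g(h))$, where $1/g(h)$ is the order of the capacity of a ball of radius $h$. This determines the minimax rate at all sampling steps $\Delta\le1$, up to a constant in the exponent for very fast sampling in the plane.

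## 1. Introduction and preliminaries

A tracer spreads at different speeds in the components of a composite material, and an asset price may be more volatile above some level than below it. In both cases the position of the process determines its regime, and one wants to find the boundary between the regimes. The simplest model is the oscillating Brownian motion (OBM) of Keilson and Wellner (1978). It solves $dX_t=\sigma(X_t)dW_t$, where $\sigma$ is a constant $\sigma_-$ below a threshold $\rho$ and a constant $\sigma_+$ above it.

Brutsche and Rohde (2025) studied the maximum likelihood estimator of $\rho$ on a fixed time interval. Brutsche, Hahn and Rohde (2026) treated the null-recurrent long-run problem with $\Delta=n^{-\gamma}$, $\gamma\in[0,1)$. They obtained the rate $n^{-(1+\gamma)/2}$ and a Poisson-type limit. Their proof uses the explicit transition density and the exact self-similarity of OBM. Self-similarity is lost as soon as a drift is added or the volatility varies within a regime. Moreover, the boundary in a physical medium is a surface. This article treats the general problem.

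Let $d\ge1$ and $K=[-1,1]^d$, and write $x=(\bar x,x_d)\in\mathbb R^{d-1}\times\mathbb R$. We observe
$$Y_k=X_{k\Delta},\qquad k=0,\dots,n,\qquad 0<\Delta\le1,\qquad T=n\Delta,$$
where $X$ is the diffusion started in $x_0$ whose generator is, in the weak sense,
$$\mathcal Lu=\frac1{2m}\big(\operatorname{div}(a\nabla u)+b\cdot\nabla u\big).$$
We fix $\kappa\ge2$ and a modulus of continuity $\omega$, and assume the following.

**(A1)** The matrix field $a$, the vector field $b$ and the speed density $m$ are Borel. They satisfy $\xi^\top a\xi\ge\kappa^{-1}|\xi|^2$, $\ |a|,|b|\le\kappa$ and $\kappa^{-1}\le m\le\kappa$. The matrix $a$ need not be symmetric. Also $|x_0|\le\kappa$.

**(A2)** There is a continuous $f:[-1,1]^{d-1}\to[-\frac12,\frac12]$ such that on $K$
$$m(x)=m_-(x)\mathbf 1\{x_d<f(\bar x)\}+m_+(x)\mathbf 1\{x_d\ge f(\bar x)\}.$$
The functions $m_\pm:K\to[\kappa^{-1},\kappa]$ have modulus $\omega$ and satisfy $|m_+/m_--1|\ge\kappa^{-1}$.

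The parameter of interest is $f$. For $d=1$ it is a number, which we call $\rho$. The equation $dX_t=\beta(X_t)dt+\sigma(X_t)dW_t$ with scalar $\sigma$ corresponds to $a=I$, $m=\sigma^{-2}$ and $b=2\beta/\sigma^2$. Unbounded coefficients and anisotropic Itô equations are discussed in Remarks 2.4 and 2.5.

Put
$$O_t=\int_0^t\mathbf 1_K(X_u)\,du,\qquad G=1+\mathbb E O_T,\qquad N=G/\Delta,\qquad \Xi=\sum_{k=1}^n\delta_{Y_k}.$$
The number $N$ is the effective sample size. Three difficulties arise:

- The likelihood is not explicit, is discontinuous in $f$, and involves infinite-dimensional nuisance parameters.
- The function $T\mapsto G$ is unknown and need not be regularly varying, so no limit theorem for $O_T/G$ is available.
- For $d\ge2$, the path can miss small pieces of the interface entirely.

The starting point is that the transition density factorizes as $q_t(x,y)m(y)$ with $q_t$ Hölder continuous. Within a set much thinner than $\sqrt\Delta$, an observation is therefore distributed across the set almost proportionally to $m$, whatever the past was. The long-run behavior decides how many observations fall near the interface, but not how they are arranged across it.

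Long-run threshold estimation has mostly been developed under ergodicity; see Chan (1993), Kutoyants (2012) and Su and Chan (2015). Chen and Stengos (2026) consider regression with a nearly integrated threshold variable. The Poisson experiment for a jump in a density, and the optimality of Pitman's estimator in it, are classical (Chernoff and Rubin 1956; Ibragimov and Has'minskii 1981, Chapter V; Dachian 2010). Normalizing additive functionals by their expectations goes back to Chen (1999) and Loukianova and Loukianov (2008).

In higher dimensions, boundary estimation from independent data is treated by Korostelev and Tsybakov (1993), and change sets of a stochastic heat equation by Tiepner and Trottner (2024). The closest work for diffusions is Van Werde and Sanders (2024), on barriers for reflected Brownian motion in a bounded planar domain. They obtain the upper bound $(\log T/T)^{2/3}$ at a fixed frequency. Using Matthews (1988), they obtain $e^{-c\sqrt T}$ for the outer boundary at high frequency. Hitting probabilities of small balls enter lower bounds in Guillaume (2026) for recovering homology, and in Ribordy (2026) for smooth diffusion matrices. To our knowledge, neither an efficient threshold estimator for general recurrent diffusions nor matching interface bounds across sampling frequencies were previously available.

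Section 2 states the results. Section 3 describes the proofs and states the auxiliary results, and Sections 4–7 give the details. Positive constants $c,C$ may change from line to line. They depend only on $d$, $\kappa$ and the numbers $R,s_*$ introduced below. Lebesgue measure is denoted by $|\cdot|$.

## 2. Main results

### 2.1. Thresholds

Let $d=1$. For $r>0$, $r\neq1$, let $\mathcal P$ be a Poisson process on $\mathbb R$ with intensity $r$ on $(-\infty,0)$ and intensity $1$ on $[0,\infty)$. For any point measure, write $\mathcal P(z)=\mathcal P([0,z))$ if $z\ge0$ and $\mathcal P(z)=-\mathcal P([z,0))$ if $z<0$. Define
$$Z(z)=r^{\mathcal P(z)}e^{-(r-1)z},\qquad \Pi(dz)=\frac{Z(z)\,dz}{\int Z},\qquad \zeta_r=\int z\,\Pi(dz).$$
These objects are well defined because, almost surely,
$$\lim_{z\to\infty}\frac{\log Z(z)}{z}=\log r-r+1<0,\qquad \lim_{z\to-\infty}\frac{\log Z(z)}{|z|}=r-1-r\log r<0.\tag{2.1}$$

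The estimator starts from a histogram. Put
$$M=\Xi(K),\qquad w=2^{-\lceil\frac34\log_2M\rceil},\qquad I_i=[iw,(i+1)w),\qquad \xi_i=\Xi(I_i).$$
Call $i$ admissible if $|iw|\le\frac34$ and $\xi_{i-1}\ge M^{1/8}$. Let $\hat\imath$ be the smallest maximizer of $|\xi_{i+1}/\xi_{i-1}-1|$ among admissible indices, and set
$$\hat\lambda_\pm=\xi_{\hat\imath\pm2}/w,\qquad J=I_{\hat\imath-2}\cup\dots\cup I_{\hat\imath+2}.$$
If this is undefined or $\hat\lambda_-\hat\lambda_+=0$, set $\hat\lambda_\pm=1$ and $J=K$. Let $\hat\Pi$ be the probability measure on $J$ with density proportional to
$$t\mapsto(\hat\lambda_-/\hat\lambda_+)^{\Xi(J\cap(-\infty,t))}\,e^{-(\hat\lambda_--\hat\lambda_+)t},$$
and let $\hat\rho$ be its mean. The construction uses neither $\Delta$ nor the time order of the observations.

**Theorem 2.1.** *Let $d=1$. Consider any sequence of models satisfying (A1) and (A2) with the same $\kappa$ and $\omega$, and any steps $\Delta=\Delta_n\le1$. Suppose that $G\to\infty$ and $m_-(\rho)/m_+(\rho)\to r$. Then $\hat\lambda_+/N$ is tight in $(0,\infty)$, $\hat\lambda_-/\hat\lambda_+\to r$ in probability, and*
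$$\hat\lambda_+(\hat\rho-\rho)\xrightarrow{\mathcal D}\zeta_r,\qquad \hat\Pi((-\infty,\rho])\xrightarrow{\mathcal D}\mathrm{Unif}[0,1].$$

For a fixed recurrent diffusion, $G\to\infty$ means simply that $n\Delta_n\to\infty$. The rate $1/N$ is $1/n$ under positive recurrence. For OBM we have $G\asymp\sqrt T$, so $\Delta=n^{-\gamma}$ gives the rate $n^{-(1+\gamma)/2}$ of Brutsche, Hahn and Rohde (2026).

Neither the time order nor knowledge of the nuisance parameters can improve on $\hat\rho$, even in the constant.

**Theorem 2.2.** *Let $d=1$, fix a model with $|\rho|<\frac12$, and suppose $G\to\infty$. Put $r=m_-(\rho)/m_+(\rho)$. Let $\mathbb P_z$ be the law of the observations when the threshold is moved to $\rho+z/N$ and nothing else is changed. Then*
$$\liminf_{A\to\infty}\ \liminf_{n\to\infty}\ \inf_{\tilde\rho}\ \sup_{|z|\le A}\mathbb E_z\Big[\hat\lambda_+^2\big(\tilde\rho-\rho-z/N\big)^2\wedge A\Big]\ \ge\ \mathbb E\zeta_r^2,$$
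*where the infimum runs over all estimators based on $(Y_0,\dots,Y_n)$. For $\tilde\rho=\hat\rho$ and each $A$, the supremum converges to $\mathbb E[\zeta_r^2\wedge A]$.*

The limit of the profile MLE for OBM is, up to an independent random scale factor, the argsup of $Z$ with $r=\sigma_+^2/\sigma_-^2$. This argsup has a strictly larger second moment than $\zeta_r$; see Remark 5.2.

### 2.2. Interfaces

Let $d\ge2$, and fix $R\ge1$ and $s_*\in\mathbb N$. For $s\in[1,s_*]$, let $\mathcal H_s$ be the set of $R$-Lipschitz functions $f:[-1,1]^{d-1}\to[-\frac12,\frac12]$ with the following property: on every subcube of side $h\le1$, $f$ is uniformly within $Rh^s$ of a polynomial of degree at most $s_*$. These classes decrease in $s$, and by Taylor's formula $\mathcal H_s$ contains a Hölder ball of order $s$. Put
$$g(h)=\begin{cases}\log(1/h),&d=2,\\ h^{2-d},&d\ge3,\end{cases}\qquad\quad \Psi_s(h)=\log(1/h)\Big(\frac{\Delta}{h^{s+d-1}}+g(h)\Big).$$
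By Lemma 3.1(ii) below, changing $f$ changes $G$ by at most a constant factor. It is therefore immaterial under which interface $G$ is computed.

**Theorem 2.3.** *Let $d\ge2$ and $\alpha\in(0,1)$. There is $h_0=h_0(d,\kappa,\omega,R,s_*,\alpha)>0$ such that the following holds for all $n$, $\Delta\le1$, $s\in[1,s_*]$ and $h\le h_0$.*

*(a) There is an estimator $\hat f$, depending only on the data and on $\Delta,d,\kappa,\omega,R,s_*,\alpha$, such that in every model satisfying (A1) and (A2) with $f\in\mathcal H_s$,*
$$\mathbb P_f\big(\|\hat f-f\|_\infty>Ch^s\big)\le\alpha+C\,\frac{\Psi_s(h)}{G}.$$

*(b) Fix any $a,b,m_\pm,x_0$ and any values of $m$ outside $K$ allowed by (A1) and (A2), and suppose they are known. Every estimator $\tilde f$ satisfies*
$$\inf_{f\in\mathcal H_s}\mathbb P_f\big(\|\tilde f-f\|_\infty\le ch^s\big)\le C\,\frac{G}{\Psi_s(h)}+\frac{C}{\log(1/h)}.$$

Thus $\hat f$ adapts to the smoothness and to the recurrence behavior, and it is optimal for each individual nuisance parameter. Uniformly consistent estimation is possible if and only if $G\to\infty$. For $d\ge3$, the minimax rate in probability is
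$$\Big(\frac{\log N}{N}\Big)^{s/(s+d-1)}+\Big(\frac{\log G}{G}\Big)^{s/(d-2)}.\tag{2.2}$$
For $d=2$, the second term is replaced by $e^{-A\sqrt G}$, with different constants $A$ in the upper and lower bound.

**Statistical implications.** By Theorem 2.1, the interval between the $\alpha/2$- and $(1-\alpha/2)$-quantiles of $\hat\Pi$ has asymptotic coverage exactly $1-\alpha$. Since the theorem allows sequences of models, the coverage is uniform over (A1)–(A2) as $G\to\infty$. No limit law has to be simulated.

The first term in (2.2) is the boundary estimation rate for $N$ independent points. The second term dominates once $\Delta\lesssim(\log G/G)^{(s+1)/(d-2)}$, and faster sampling then gives no improvement in the rate. As a null-recurrent example, consider planar OBM, that is, $a=I$ and $b=0$ in $d=2$. Here $G\asymp\log T$. The optimal error is of order $(\log\log n/\log n)^{s/(s+1)}$ for $\Delta=1$. It is $\exp(-\Theta(\sqrt{\log n}))$ for $\Delta=n^{-\gamma}$ with $0<\gamma<1$.

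**Remark 2.4.** Theorem 2.1 also holds for any fixed recurrent diffusion on an open interval containing $K$ and $x_0$, if (A2) holds and the bounds in (A1) hold only locally. This includes recurrent threshold Ornstein–Uhlenbeck and Cox–Ingersoll–Ross models. Indeed, the proof uses only three properties of $q$:

- (3.1) below for $y,\tilde y\in K\cup\{x_0\}$;
- $q_t(x,y)\le Ct^{-1/2}$ for $y\in K$ and $t\le1$;
- $q_t\ge c$ on $K\times K$ for $t\in[1,2]$.

All three follow from the interior parabolic Harnack inequality.

**Remark 2.5.** Consider $dX_t=\beta(X_t)dt+\Sigma(X_t)^{1/2}dW_t$ with bounded coefficients. Suppose that $\Sigma$ is uniformly elliptic and equals Lipschitz functions $\Sigma_\pm$ on the two sides of the graph of $f$, where $f$ is defined on $\mathbb R^{d-1}$ and has a bounded Lipschitz gradient. Let $e(x)$ be the upward unit normal at $(\bar x,f(\bar x))$, and put
$$m=(e^\top\Sigma e)^{-1},\qquad v=m\Sigma e-e,\qquad a=m\Sigma+ve^\top-ev^\top.$$
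Then $e^\top a=e^\top$ is continuous across the graph, so the columns of $a$ have bounded divergence. With $b=2m\beta-\operatorname{div}a$, the operator $\mathcal L$ agrees with the Itô generator on smooth functions, and $X$ is a weak solution of the equation. Condition (A2) says that the normal diffusivity $e^\top\Sigma e$ jumps. Interfaces across which $m$ is continuous are not covered by this article.

## 3. Preview of the proofs

### 3.1. Heat kernel estimates and four lemmas

We use the following known consequences of (A1). The process $X$ is a conservative Feller process with continuous paths. Its transition kernel is $P_t(x,dy)=q_t(x,y)m(y)dy$, with $q$ positive and continuous. There is $\eta=\eta(d,\kappa)\in(0,1)$ such that for $t\le1$, all $x$, and $|y-\tilde y|\le(2\sqrt d+\kappa)\sqrt t$,
$$q_t(x,\tilde y)\le Cq_{2t}(x,y),\qquad |q_t(x,\tilde y)-q_t(x,y)|\le C\Big(\frac{|y-\tilde y|}{\sqrt t}\Big)^\eta q_{2t}(x,y).\tag{3.1}$$
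The same holds with the two arguments of $q$ interchanged. Furthermore, let $\phi_t$ be the centered Gaussian density with covariance $C_0tI$, for a sufficiently large $C_0=C_0(d,\kappa)$. For $t\le1$,
$$c\,\phi_{ct}(x-y)\le q_t(x,y),\qquad q_t(x,y)+t|\partial_tq_t(x,y)|\le C\phi_t(x-y).\tag{3.2}$$

These are the Harnack, Hölder and Gaussian estimates; see Aronson (1968) for $m=1$. For weights and non-symmetric coefficients, apply Lierl and Saloff-Coste (2020) with the reference form $\int|\nabla u|^2dx$ on $L^2(m\,dx)$. Since the semigroup is holomorphic on $L^2$, the upper bound extends to a sector of complex times, and Cauchy's formula gives the bound on $\partial_tq_t$ (Duong and Robinson 1996; Ouhabaz 2005, Chapter 6). We also use the standard fact that replacing $m$ by $m'$ amounts to the time change by the inverse of $\int_0^t(m'/m)(X_u)du$.

The first lemma replaces the ergodic theorem.

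**Lemma 3.1.**

*(i) For all $\ell\ge0$, $\ \mathbb P(O_T\le\ell)\le C(\ell+1)/G$.*

*(ii) Replacing $m$ by another function satisfying (A1) changes $G$ by at most a factor $C$.*

*(iii) Let $y\in K$, and assume $|y-x_0|\ge\frac14$ if $d\ge2$. For each $j\in\mathbb N$,*
$$\mathbb E\sum_{k=0}^{n-1}q_{j\Delta}(Y_k,y)\le C_jN,\qquad \mathbb E\sum_{k=0}^{n-1}\phi_{j\Delta}(Y_k-y)\le C_jN.$$

The next two lemmas show that small sets are visited, and that the counts in nearby sets reveal ratios of values of $m$. They remain valid when $T/\Delta$ is not an integer and $\Xi$ counts the sampling times in $(0,T]$. They therefore apply to subsamples.

**Lemma 3.2.** *Let $B\subset K$ be Borel with $|B|>0$. Put $\mu=|B|/\Delta$ and $H=1+\sum_{1\le k\le1/\Delta}\sup_xP_{k\Delta}(x,B)$. For $\ell\ge4$,*
$$\mathbb P\big(O_T\ge\ell,\ \Xi(B)\le c\ell\mu\big)\le e^{-c\ell\mu/H}.$$

**Lemma 3.3.** *Let $B$ be Borel with $B,B+v\subset K$. Let $\theta\in(0,\frac12]$, $u\ge1$ and $\varrho\in[0,\kappa^2]$. Suppose that $|v|\le\theta^{1/\eta}\sqrt\Delta$ and $|m(y+v)/m(y)-\varrho|\le\theta$ for $y\in B$. Then, with probability at least $1-8e^{-u}$,*
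$$|\Xi(B+v)-\varrho\,\Xi(B)|\le C_*\big(\theta\,\Xi(B)+u/\theta\big),\qquad C_*=C_*(d,\kappa).$$

For the lower bounds we need the dependence of $q$ on $m$.

**Lemma 3.4.** *Let $m'$ satisfy (A1) and agree with $m$ outside a Borel set $S$. Let $q'$ be the corresponding kernel. For $t\le1$,*
$$|q_t'(x,y)-q_t(x,y)|\le C\int_0^1\!\!\int_S\phi_{ut}(x-v)\,\phi_{(1-u)t}(v-y)\,dv\,du.$$

Throughout, we write
$$Q(y)=\sum_{k=0}^{n-1}q_\Delta(Y_k,y),\qquad \Lambda(B)=\int_BQ(y)m(y)\,dy,$$
so that $\Lambda(B)$ is the compensator of $\Xi(B)$.

### 3.2. Proof of Theorems 2.1 and 2.2

Put $\lambda_\pm=m_\pm(\rho)Q(\rho)$ and $\delta=N^{-2/3}$. Note that $N\ge G\to\infty$ and $\Delta^{-1/2}\le N^{1/2}$. Theorem 2.1 is proved in three steps.

**Step I.** The counts near $\rho$ obey a law of large numbers with random slopes, and the histogram finds these slopes.

**Proposition 3.5.** *The variables $\lambda_\pm/N$ and $M/N$ are tight in $(0,\infty)$. For every sequence $A_n\to\infty$,*
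$$\sup_{0\le t\le\delta}\frac{|\Xi([\rho,\rho+t))-\lambda_+t|+|\Xi([\rho-t,\rho))-\lambda_-t|}{Nt+A_n}\xrightarrow{\ \mathbb P\ }0.\tag{3.3}$$
*Moreover, $\hat\lambda_\pm/\lambda_\pm\to1$ in probability, and $[\rho-w,\rho+w)\subset J\subset[\rho-\delta,\rho+\delta]$ with probability tending to one.*

**Step II.** We redraw independently the observations in a very small window around $\rho$. This changes their joint law by $o(1)$ in total variation, and it separates their arrangement from their number. Set
$$V_n=\hat\lambda_+/N,\qquad \mathcal P_n=\sum_{k=1}^n\delta_{\hat\lambda_+(Y_k-\rho)}.$$

**Proposition 3.6.** *In the vague topology, $\mathcal P_n\xrightarrow{\mathcal D}\mathcal P$. Along every subsequence on which $V_n\xrightarrow{\mathcal D}V$, the convergence is joint and $V$ is independent of $\mathcal P$.*

**Step III.** Step II gives convergence of the rescaled density of $\hat\Pi$ on compact sets, and Step I controls its tails. Translation invariance of the Poisson experiment then yields the uniform limit in Theorem 2.1.

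For Theorem 2.2, we show that the Poisson likelihood used in $\hat\Pi$ is asymptotically the true likelihood.

**Proposition 3.7.** *In the setting of Theorem 2.2, for each $z\in\mathbb R$,*
$$\frac{d\mathbb P_z}{d\mathbb P_0}=r^{\mathcal P_n(V_nz)}e^{-(r-1)V_nz}+o_{\mathbb P_0}(1).$$

### 3.3. Proof of Theorem 2.3

For part (a), we compare the counts in two thin slabs on opposite sides of a polynomial patch. By Lemma 3.3, a clear discrepancy shows that the interface passes close to the patch. By Lemma 3.2, an occupation time of order $\Psi_s(h)$ produces such a discrepancy above every cube of side $h$. The estimator is the smoothest function consistent with all these findings.

Part (b) combines two obstructions. A bump of the interface may contain too few observations, which we quantify with Lemma 3.4 and Fano's inequality. Or the continuous path may never reach the bump, which we quantify with Matthews' covering argument.

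## 4. Proofs of Lemmas 3.1–3.4

We have $q_t\ge c$ on $K\times K$ for $t\in[1,2]$. Together with (3.1), this gives
$$q_1(x,y)\le CP_2(x,K)\le C'P_{2+u}(x,K),\qquad x\in\mathbb R^d,\ y\in K,\ u\in[1,2].\tag{4.1}$$
By (3.1) in the first argument, also
$$P_1(x,\cdot)\le CP_2(\tilde x,\cdot),\qquad x,\tilde x\in K\cup\{x_0\}.\tag{4.2}$$
A superscript on $\mathbb P$ or $\mathbb E$ indicates the starting point.

*Proof of Lemma 3.1.* (i) We may assume $T\ge1$, since otherwise $G\le2$. Put $p=\mathbb P(O_T\le\ell)$ and $\psi(y)=\mathbb P^y(O_{T-1}\le\ell)$. For every $x\in K$, (4.2) gives
$$p\le P_1\psi(x_0)\le CP_2\psi(x)\le C\,\mathbb P^x(O_T\le\ell+2).$$
When $O$ first exceeds a given level, the process is in $K$. The strong Markov property therefore yields
$$\mathbb P\big(O_T>i(\ell+2)\big)\le(1-p/C)^i,\qquad i\ge0.$$
Summing over $i$ gives $p\,\mathbb EO_T\le C(\ell+2)$, which proves (i).

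(ii) Let $O'$ be the occupation time for the other speed density. The time change gives $O'_T\le\kappa^2O_{\kappa^2T}$. Splitting time into intervals of length $T$ and using the strong Markov property, we obtain $\mathbb EO'_T\le C\sup_{x\in K}\mathbb E^xO_T$. By (4.2), for $x\in K$,
$$\mathbb E^xO_T\le1+\int P_1(x,dy)\,\mathbb E^yO_T\le1+C\,\mathbb EO_{T+2}\le CG.$$
The roles of the two densities can be exchanged.

(iii) The first expectation equals $\sum_{k=j}^{n+j-1}q_{k\Delta}(x_0,y)$. The terms with $k\Delta\le1$ contribute at most $C/\Delta$, since each is at most $C(k\Delta)^{-1/2}$ if $d=1$ and at most $C$ if $d\ge2$. For $t>1$, (4.1) gives $q_t(x_0,y)\le CP_{t+1+u}(x_0,K)$. Averaging over $u\in[1,1+\Delta]$ and summing bounds the remaining terms by $C\Delta^{-1}\mathbb EO_{T+j+3}\le C_jN$.

Iterating the lower bound in (3.2) shows that $\phi_{j\Delta}(x-y)\le C_jq_{j'\Delta}(x,y)$ for an integer $j'=j'(j,d,\kappa)$. So the second bound follows from the first. ∎

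*Proof of Lemma 3.2.* Let $\tau_1=\inf\{t\ge0:X_t\in K\}$ and $\tau_{i+1}=\inf\{t\ge\tau_i+2:X_t\in K\}$. Let $S_i$ be the number of sampling times in $(\tau_i+1,\tau_i+2]$ at which $X$ is in $B$. This interval contains at least $1/(2\Delta)$ sampling times. Hence, on $\{\tau_i<\infty\}$,
$$\mathbb E[S_i\mid\mathcal F_{\tau_i}]\ge c_1\mu,\qquad \mathbb E[S_i^2\mid\mathcal F_{\tau_i}]\le2H\,\mathbb E[S_i\mid\mathcal F_{\tau_i}],$$
where the second bound follows from the Markov property. Using $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we get
$$\mathbb E\big[e^{-S_i/(2H)}\mid\mathcal F_{\tau_i}\big]\le e^{-c_1\mu/(4H)}.$$
Iteration and Markov's inequality give, for every $I\in\mathbb N$,
$$\mathbb P\Big(\tau_I<\infty,\ \sum_{i\le I}S_i\le c_1I\mu/4\Big)\le e^{-c_1I\mu/(8H)}.$$
Finally, $O_T\le2\,\#\{i:\tau_i\le T\}$. So $O_T\ge\ell$ implies $\tau_I+2\le T$ for $I=\lceil\ell/2\rceil-1\ge\ell/4$, and then $\Xi(B)\ge\sum_{i\le I}S_i$. ∎

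*Proof of Lemma 3.3.* Let $S$ be a finite sum of adapted indicators with compensator $\bar S$. Then $\mathbb E\exp(tS-(e^t-1)\bar S)\le1$ for all real $t$. Taking $t=\pm\theta$ gives
$$\mathbb P\big(|S-\bar S|>\theta\bar S+u/\theta\big)\le2e^{-u}.\tag{4.3}$$
Apply (4.3) to $\Xi(B)$ and to $\Xi(B+v)$. Apply it also, with $\theta=\frac12$, to the visits to $B$ at the even and at the odd indices in $\{2,\dots,n+1\}$, using the two-step filtrations. With probability at least $1-8e^{-u}$, none of the four exceptional events occurs. In that case
$$\Lambda(B)\le2\Xi(B)+2u/\theta,\qquad \Lambda^*:=\sum_{k=0}^{n-1}P_{2\Delta}(Y_k,B)\le2\Xi(B)+2+8u.$$
By (3.1) and the hypotheses,
$$|\Lambda(B+v)-\varrho\Lambda(B)|\le\theta\Lambda(B)+\int_B|Q(y+v)-Q(y)|\,m(y+v)\,dy\le\theta\Lambda(B)+C\theta\Lambda^*.$$
The claim follows on replacing $\Lambda(B)$ and $\Lambda(B+v)$ by the counts, using (4.3). ∎

*Proof of Lemma 3.4.* Let $\mathcal R_\gamma$ be the operator with Lebesgue kernel $\int_0^\infty e^{-\gamma t}q_t\,dt$. For large $\gamma$, it is the inverse of $\gamma m-m\mathcal L:H^1\to H^{-1}$. The operator $m\mathcal L$ does not depend on $m$, so
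$$\mathcal R'_\gamma-\mathcal R_\gamma=-\gamma\,\mathcal R_\gamma(m'-m)\mathcal R'_\gamma.$$
By uniqueness of Laplace transforms, the following identity of kernels holds:
$$\int_0^t(q'_u-q_u)(x,y)\,du=-t\int_0^1\!\!\int_Sq_{ut}(x,v)\,(m'-m)(v)\,q'_{(1-u)t}(v,y)\,dv\,du.$$
Differentiate in $t$. By (3.2), each of the three resulting integrands is bounded by $C\phi_{ut}(x-v)\phi_{(1-u)t}(v-y)$. This bound also justifies differentiation under the integral. The claimed inequality follows for almost all $(x,y)$, and by continuity for all. ∎

## 5. Details of the proof of Theorem 2.1

*Proof of Proposition 3.5.* By Lemma 3.1(iii), $\lambda_\pm$ and $M$ are $O_{\mathbb P}(N)$. Since $\delta/\sqrt\Delta\le N^{-1/6}$, the same lemma and (3.1) give
$$\mathbb E\sup_{|y-\rho|\le2\delta}|Q(y)-Q(\rho)|=o(N).\tag{5.1}$$
Hence $\Lambda([\rho,\rho+t))=t(\lambda_++o_{\mathbb P}(N))$, uniformly in $t\le2\delta$. For an interval $I\subset K$, orthogonality of martingale increments gives
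$$\mathbb E\big(\Xi(I)-\Lambda(I)\big)^2\le\mathbb E\Lambda(I)\le CN|I|.$$

To prove (3.3), we may assume $A_n\le N\delta$. Fix $\theta\in(0,1)$ and put $t_l=(1+\theta)^l\sqrt{A_n}/N$ for $l\ge0$. By Chebyshev's inequality, with probability at least $1-C\theta^{-3}A_n^{-1/2}$,
$$|(\Xi-\Lambda)([\rho,\rho+t_l))|\le\theta Nt_l\qquad\text{whenever }t_l\le2\delta.$$
By monotonicity, $|\Xi([\rho,\rho+t))-\lambda_+t|$ is then at most $(2\theta N+\theta\lambda_++o_{\mathbb P}(N))t$ for $t\in[t_0,\delta]$. For $t\le t_0$ it is uniformly $O_{\mathbb P}(\sqrt{A_n})$. The intervals to the left of $\rho$ are treated in the same way. As $\theta$ is arbitrary, (3.3) follows.

In dimension one, $H\le1+C\mu$ in Lemma 3.2. That lemma and Lemma 3.1(i), with $\ell=\varepsilon G$, give for each $\varepsilon>0$ and large $n$
$$\mathbb P\big(\Xi(B)\le c\varepsilon N|B|\big)\le C\varepsilon+\frac CG+\exp\Big(-\frac{c\varepsilon}{(N|B|)^{-1}+G^{-1}}\Big).$$
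Take $B=K$ and $B=[\rho,\rho+\delta)$, and use (3.3). This shows that $M/N$ and $\lambda_+/N$, and hence $\lambda_-/N$, are tight in $(0,\infty)$.

Consequently, outside an event of arbitrarily small probability, $M^{1/8}\ge N^{1/9}$ and $w$ takes one of a bounded number of deterministic values of order $N^{-3/4}$. For these widths, consider all $i$ with $|iw|\le\frac34$ and $\rho\notin[(i-1)w,(i+2)w]$. Apply Lemma 3.3 with $B=I_{i-1}$, $v=2w$, $\varrho=1$, $u=\log^2N$ and a fixed $\theta$ such that $C_*\theta\le1/(4\kappa)$. By a union bound, with probability tending to one, all admissible indices of this kind satisfy
$$|\xi_{i+1}/\xi_{i-1}-1|\le1/(2\kappa).$$
For the index $i$ with $\rho\in I_i$, (3.3) with $A_n=\log N$ gives $\xi_{i\pm1}/w=\lambda_\pm+o_{\mathbb P}(N)$. With probability tending to one this index is admissible, and by (A2) its score is at least $1/\kappa-o_{\mathbb P}(1)$.

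Therefore $\rho\in[(\hat\imath-1)w,(\hat\imath+2)w]$ with probability tending to one. This gives the assertion about $J$. It also places $I_{\hat\imath-2}$ to the left and $I_{\hat\imath+2}$ to the right of $\rho$, so (3.3) yields $\hat\lambda_\pm/\lambda_\pm\to1$. ∎

*Proof of Proposition 3.6.* Put $\epsilon=(\log N)/N$, $E=[\rho-\epsilon,\rho+\epsilon)$ and $m(E)=\int_Em$. Let $\pi(x)=\rho$ for $x\in E$, and $\pi(x)=x$ otherwise. Define a Markov kernel by
$$\tilde P(x,dy)=\mathbf 1_{E^c}(y)\,P_\Delta(\pi(x),dy)+P_\Delta(\pi(x),E)\,\frac{\mathbf 1_E(y)m(y)}{m(E)}\,dy.$$
It arises from $P_\Delta(x,\cdot)$ by first redistributing the mass on $E$ and then replacing $x$ by $\pi(x)$. We bound the first change by (3.1) in the second argument, and the second change by (3.1) in the first argument. This gives
$$\|P_\Delta(x,\cdot)-\tilde P(x,\cdot)\|_{TV}\le C(\epsilon/\sqrt\Delta)^\eta\big(\epsilon\,q_{2\Delta}(x,\rho)+\mathbf 1_E(x)\big).$$
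Couple $(Y_k)_{k\le n}$ step by step with the $\tilde P$-chain $(\tilde Y_k)_{k\le n}$ started in $x_0$. By Lemma 3.1(iii), the two differ with probability at most
$$\sum_{k=0}^{n-1}\mathbb E\|P_\Delta(Y_k,\cdot)-\tilde P(Y_k,\cdot)\|_{TV}\le C\Big(\frac{\log N}{\sqrt N}\Big)^\eta(1+\log N)\longrightarrow0.$$

The kernel $\tilde P(x,\cdot)$ depends on $x$ only through $\pi(x)$. So, given $(\pi(\tilde Y_k))_{k\le n}$, the values $\tilde Y_k$ with $k\ge1$ that lie in $E$ are independent with density $\mathbf 1_Em/m(E)$. Let $\nu$ be their number, and put $\lambda^\circ=m_+(\rho)\nu/m(E)$. By the coupling and Proposition 3.5, $\nu\to\infty$, $\lambda^\circ\epsilon\to\infty$ and $\lambda^\circ/\hat\lambda_+\to1$ in probability.

Given $\nu$, the rescaled points $\lambda^\circ(\tilde Y_k-\rho)$ from $E$ are independent with density
$$z\mapsto\frac{m(\rho+z/\lambda^\circ)}{\nu\,m_+(\rho)}\qquad\text{on }[-\lambda^\circ\epsilon,\lambda^\circ\epsilon).$$
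Multiplied by $\nu$, this density converges locally uniformly to $r\mathbf 1\{z<0\}+\mathbf 1\{z\ge0\}$. By the Poisson limit theorem for binomial point processes, the conditional law of $\sum_k\delta_{\lambda^\circ(\tilde Y_k-\rho)}$ given $\nu$ converges in probability to the law of $\mathcal P$. Since $\lambda^\circ/N$ is a function of $\nu$, the two are asymptotically independent. Finally, we may replace $\tilde Y$ by $Y$ by the coupling, and $\lambda^\circ$ by $\hat\lambda_+$ because dilation is vaguely continuous. ∎

Step III needs a classical identity for location families. Let $\mathsf P_z$ be the law of $\mathcal P$ shifted by $z$, so that $d\mathsf P_z/d\mathsf P_0=Z(z)$. A statistic is equivariant if shifting all points by $z$ adds $z$ to it.

**Lemma 5.1.** *For equivariant $\tau$ and Borel $\varphi\ge0$, $\ \mathsf E_0\varphi(\tau)=\mathsf E_0\int\varphi(\tau-z)\,\Pi(dz)$.*

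*Proof.* Under $\mathsf P_z$, the pair $(\tau-z,\,Z(z+\cdot)/Z(z))$ has the law of $(\tau,Z)$ under $\mathsf P_0$. Hence
$$\mathsf E_0\Big[\varphi(\tau-z)\frac{Z(z)}{\int Z}\Big]=\mathsf E_z\Big[\varphi(\tau-z)\frac{Z(0)}{\int Z}\Big]=\mathsf E_0\Big[\varphi(\tau)\frac{Z(-z)}{\int Z}\Big].$$
Integrate over $z$. ∎

*Proof of Theorem 2.1.* The claims about $\hat\lambda_\pm$ are contained in Proposition 3.5. Put $\hat r=\hat\lambda_-/\hat\lambda_+$. In the coordinate $z=\hat\lambda_+(t-\rho)$, the density of $\hat\Pi$ is proportional to
$$\hat Z(z)=\hat r^{\,\mathcal P_n(z)}e^{-(\hat r-1)z}\,\mathbf 1\{z\in\hat\lambda_+(J-\rho)\}.$$
By Proposition 3.5, the indicator equals one on any fixed compact set with probability tending to one. Proposition 3.6 and the continuous mapping theorem show that the integrals over $[-A,A]$ of $\hat Z(z)$, $z\hat Z(z)$ and $\mathbf 1\{z\le0\}\hat Z(z)$ converge jointly in law to those for $Z$.

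Let $A_n\to\infty$. By (3.3), $\mathcal P_n(z)/z$ tends in probability to $1$ uniformly over $z\ge A_n$ in $\hat\lambda_+(J-\rho)$, and to $r$ uniformly over $z\le-A_n$ in this set. The two slopes in (2.1) are negative. So, with probability tending to one, $\hat Z(z)\le e^{-c|z|}$ for all $|z|\ge A_n$. Since $A_n$ was arbitrary, the joint convergence extends to the integrals over $\mathbb R$. Thus
$$\big(\hat\lambda_+(\hat\rho-\rho),\ \hat\Pi((-\infty,\rho])\big)\xrightarrow{\mathcal D}\big(\zeta_r,\ \Pi((-\infty,0])\big).$$
Apply Lemma 5.1 to the $p$-quantile $\tau$ of $\Pi$ and $\varphi=\mathbf 1_{[0,\infty)}$. This gives $\mathsf P_0(\Pi((-\infty,0])\le p)=\mathsf P_0(\tau\ge0)=p$. ∎

**Remark 5.2.** Lemma 5.1 with $\varphi(x)=x^2$ gives, for equivariant $\tau$,
$$\mathbb E\zeta_r^2=\mathbb E\operatorname{Var}(\Pi),\qquad \mathbb E\tau^2=\mathbb E\zeta_r^2+\mathbb E(\tau-\zeta_r)^2.\tag{5.2}$$
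Let $\tau$ be the argsup of $Z$. It has exponential tails, because on each half-line $Z^{1/2}$ is a supermartingale with mean $e^{-|z|(\sqrt r-1)^2/2}$. Now insert an extra point to the right of $\tau$ if $r<1$, or to its left if $r>1$. This moves $\zeta_r$ but not $\tau$. Inserting an independent Gaussian point gives a law that is absolutely continuous with respect to $\mathsf P_0$. Hence $\tau=\zeta_r$ cannot hold almost surely, and $\mathbb E\zeta_r^2<\mathbb E\tau^2<\infty$.

## 6. Details of the proof of Theorem 2.2

*Proof of Proposition 3.7.* We treat $z>0$; the case $z<0$ is symmetric. Let $S=[\rho,\rho+z/N)$, and let $m',q'$ belong to $\mathbb P_z$. Then $m'-m=(m_--m_+)\mathbf 1_S$ and
$$\frac{d\mathbb P_z}{d\mathbb P_0}=\prod_{k=1}^n\frac{m'(Y_k)}{m(Y_k)}\ \prod_{k=1}^n(1+U_k),\qquad U_k=\frac{q'_\Delta(Y_{k-1},Y_k)}{q_\Delta(Y_{k-1},Y_k)}-1.$$
Since $\Xi(S)=\mathcal P_n(V_nz)$ is tight, the first product equals $r^{\mathcal P_n(V_nz)}+o_{\mathbb P}(1)$.

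Put $\epsilon=|S|/\sqrt\Delta$, which tends to zero. In dimension one, $\phi_{u\Delta}\le u^{-1/2}\phi_\Delta$ for $u\le1$. Lemma 3.4 therefore gives
$$|q'_\Delta-q_\Delta|(x,y)\le C|S|\,\phi_{2\Delta}(x-\rho)\,\phi_{2\Delta}(y-\rho).\tag{6.1}$$
By (3.2),
$$q_\Delta(x,y)\ge c\Delta^{-1/2}\exp\big(-C(|x-\rho|^2+|y-\rho|^2)/\Delta\big).$$
For a sufficiently small constant $\theta\in(0,1)$, these two bounds imply
$$\mathbb E\big[|U_k|^{1+\theta}\mid Y_{k-1}=x\big]=\int\frac{|q'_\Delta-q_\Delta|^{1+\theta}}{q_\Delta^\theta}(x,y)\,m(y)\,dy\le C|S|\epsilon^\theta\phi_{4\Delta}(x-\rho).$$
By Lemma 3.1(iii), $\mathbb E\sum_k|U_k|^{1+\theta}\le Cz\epsilon^\theta\to0$. Hence $\sum_kU_k^2\to0$ in probability. By Burkholder's inequality, also $\sum_k(U_k-\mathbb E[U_k\mid Y_{k-1}])\to0$ in $L^{1+\theta}$. Therefore
$$\sum_k\log(1+U_k)=\sum_k\mathbb E[U_k\mid Y_{k-1}]+o_{\mathbb P}(1).$$

Since $q'_\Delta(x,\cdot)m'$ integrates to one,
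$$\mathbb E[U_k\mid Y_{k-1}]=-\int_Sq'_\Delta(Y_{k-1},y)\,(m_--m_+)(y)\,dy.$$
By (6.1) and Lemma 3.1(iii), replacing $q'$ by $q$ changes the sum over $k$ by at most $Cz\epsilon$ in $L^1$. By (5.1) and Proposition 3.5, the sum thus equals
$$-(\lambda_--\lambda_+)z/N+o_{\mathbb P}(1)=-(r-1)V_nz+o_{\mathbb P}(1).\qquad∎$$

*Proof of Theorem 2.2.* By Lemma 3.1(ii), Theorem 2.1 applies under $\mathbb P_{z_n}$ for every bounded sequence $z_n$. This proves the assertion about $\hat\rho$.

For the lower bound, write $L_A(x)=x^2\wedge A$, and let $Z_n(z)$ be the leading term in Proposition 3.7. Bound the supremum over $z$ from below by the average. For any truncation level $B>0$, Proposition 3.7 and dominated convergence show that the minimax risk is at least
$$\frac1{2A}\,\mathbb E_0\inf_t\int_{-A}^AL_A(t-V_nz)\,\big(Z_n(z)\wedge B\big)\,dz-o(1).$$
Choose a subsequence that realizes the $\liminf$ of the minimax risk and along which $V_n\xrightarrow{\mathcal D}V$. The infimum is a bounded function of $(V_n,\mathcal P_n)$ that is almost surely continuous at $(V,\mathcal P)$. Apply Proposition 3.6, and then let $B\to\infty$. The $\liminf$ is at least $\mathbb E\,\mathcal B(AV)$, where
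$$\mathcal B(v)=\frac1{2v}\,\mathsf E_0\inf_t\int_{-v}^vL_A(t-z)Z(z)\,dz.$$
Multiply and divide by $\int_{-v}^vZ(y)dy$, and change the measure. For $D>0$ and $A\ge4D^2$, we get
$$\mathcal B(v)=\frac1{2v}\int_{-v}^v\mathsf E_y\Bigg[\frac{\inf_t\int_{-v}^vL_A(t-z)Z(z)\,dz}{\int_{-v}^vZ}\Bigg]dy\ \ge\ \Big(1-\frac Dv\Big)_+\mathsf E_0\inf_t\int_{-D}^D(t-z)^2\,\Pi(dz).$$
For the inequality we kept only $|y|\le v-D$ and shifted by $y$. The last infimum is attained in $[-D,D]$, where the truncation of the loss is inactive.

The possible laws of $V$ form a tight family on $(0,\infty)$. So $\mathbb E(1-D/(AV))_+\to1$ uniformly over them as $A\to\infty$. Finally let $D\to\infty$. By monotone convergence and (5.2), the bound tends to $\mathbb E\operatorname{Var}(\Pi)=\mathbb E\zeta_r^2$. ∎

## 7. Details of the proof of Theorem 2.3

### 7.1. The upper bound

**The tests.** Let $h\le h_0$ be dyadic. A test at level $h$ consists of:

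- a closed dyadic cube $D\subset[-1,1]^{d-1}$ of side $h$;
- a dyadic number $\epsilon\in[h^{s_*},4Rh]$;
- a polynomial $p$ from a fixed minimal $\epsilon/2$-net, in the supremum norm on $D$, of the polynomials of degree at most $s_*$ that are bounded by $\frac34$ on $D$.

For small $h_0$, there are at most $h^{-A_0}$ tests at level $h$, where $A_0=A_0(d,R,s_*)$. With each test we associate a tube, its lowest slab, and a shift:
$$\mathcal T=\{\bar x\in D,\ |x_d-p(\bar x)|\le2\epsilon\},\qquad B=\{\bar x\in D,\ -2\epsilon\le x_d-p(\bar x)<-\epsilon\},\qquad v=(0,3\epsilon).$$
For small $h_0$, we have $B\cup(B+v)\subset\mathcal T\subset K$.

Fix $\theta\le\frac12$ with $C_*\theta\le1/(8\kappa)$, and put
$$A=\max\{9\theta^{-2/\eta},\ (A_0+1)\theta^{-2}\}.$$
Let $\Delta'$ be the smallest multiple of $\Delta$ with $\Delta'\ge A\epsilon^2$. Either $\Delta'=\Delta$ or $\Delta'\le2A\epsilon^2$, so $\Delta'\le1$ for small $h_0$. Let $\Xi'$ count the observations at the positive multiples of $\Delta'$. We *flag* the tube if
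$$\Xi'(B)\ge A\log(1/h)\qquad\text{and}\qquad\Big|\frac{\Xi'(B+v)}{\Xi'(B)}-1\Big|>\frac1{2\kappa}.\tag{7.1}$$

**The estimator.** Consider the pairs $(s',f')$ such that $s'\in[1,s_*]$, $f'\in\mathcal H_{s'}$, and the graph of $f'$ meets every flagged tube. By the Arzelà–Ascoli theorem they form a compact set. Let $\hat f$ come from a pair with maximal $s'$, and put $\hat f=0$ if there is no pair. For given $n$ only finitely many tubes can be flagged, so fixing one choice for each configuration makes $\hat f$ measurable.

**Correctness of the tests.** We distinguish two deterministic cases.

1. The graph of $f$ misses $\mathcal T$. Since $\mathcal T$ is connected, it lies on one side of the graph. For small $h_0$, the hypotheses of Lemma 3.3 hold for the step $\Delta'$ with $\varrho=1$.
2. We have $|p-f|\le\epsilon$ on $D$. Then $B$ lies below the graph, $B+v$ lies on or above it, and $\mathcal T$ has diameter at most $Ch$. For small $h_0$, the hypotheses hold with $\varrho=m_+(y)/m_-(y)$ for any fixed $y\in B$. Here $|\varrho-1|\ge1/\kappa$.

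Apply Lemma 3.3 with $u=(A_0+1)\log(1/h)$ to all tests of these two kinds, at all levels. The exceptional probabilities sum to at most $16h_0$. Outside the exceptional event, the first condition in (7.1) forces the ratio of counts to lie within $2C_*\theta\le1/(4\kappa)$ of $\varrho$. Hence no tube of the first kind is flagged, and a tube of the second kind is flagged whenever $\Xi'(B)\ge A\log(1/h)$. In particular, $(s,f)$ is one of the pairs above, so $\hat f\in\mathcal H_s$ and its graph meets every flagged tube.

**The number of observations.** Rounding $h$ changes only constants, so let the $h$ in the theorem be dyadic. Take the dyadic $\epsilon\in[2Rh^s,4Rh^s)$. By the definition of $\mathcal H_s$, every cube $D$ of side $h$ carries a test of the second kind with this $\epsilon$. Fix one for each cube. Its slab has volume $|B|=\epsilon h^{d-1}$ and vertical sections of length $\epsilon$. So (3.2) gives
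$$\sup_xP_t(x,B)\le C\min\{\epsilon t^{-1/2},\ |B|t^{-d/2}\},\qquad t\le1.$$
The right-hand side decreases in $t$. Splitting at $t=h^2$ shows that its integral over $(0,1]$ is at most $C|B|g(h)$. In Lemma 3.2 for the step $\Delta'$, we therefore have $H\le1+C\mu g(h)$. Using $\Delta'\le\Delta+A\epsilon^2$ and $h^s\le\epsilon\le4Rh$, we obtain
$$\frac H\mu\le\frac{\Delta+A\epsilon^2}{\epsilon h^{d-1}}+Cg(h)\le\frac{C\,\Psi_s(h)}{\log(1/h)}.$$
Take $\ell=C_1\Psi_s(h)$ with $C_1$ so large that $c\ell\mu/H\ge(A+d)\log(1/h)$, where $c$ is the constant of Lemma 3.2. There are $(2/h)^{d-1}$ cubes, and $H\ge1$. By Lemmas 3.2 and 3.1(i), all chosen slabs satisfy $\Xi'(B)\ge A\log(1/h)$ outside an event of probability at most $Ch+C\Psi_s(h)/G$.

**Conclusion.** Outside the two exceptional events, each dyadic cube of side $h$ contains a point where $|\hat f-f|\le3\epsilon$. Let $D^*$ be a dyadic cube of side $kh$, where $k$ is a power of two to be chosen. Since $\hat f,f\in\mathcal H_s$, the difference $\hat f-f$ is within $2R(kh)^s$ on $D^*$ of a polynomial $p^*$ of degree at most $s_*$. By equivalence of norms and scaling, $\|\nabla p^*\|\le C_2\|p^*\|/(kh)$ in the supremum norm on $D^*$, with $C_2=C_2(d,s_*)$. Hence
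$$\|p^*\|\le3\epsilon+2R(kh)^s+\frac{C_2\sqrt d}{k}\,\|p^*\|.$$
Choose $k\ge2C_2\sqrt d$ and $h_0\le1/k$. Then $\|p^*\|\le Ch^s$, and so $\|\hat f-f\|_\infty\le Ch^s$. The total failure probability is at most $Ch_0+C\Psi_s(h)/G$. Taking $Ch_0\le\alpha$ proves part (a). ∎

### 7.2. The lower bound

Fix a smooth function $\varphi$ on $\mathbb R^{d-1}$, supported in the ball of radius $\frac12$, with $0\le\varphi\le\varphi(0)=1$. On the first coordinate axis, choose one of the segments $\pm[\frac12,\frac34]$ that has distance at least $\frac12$ from $x_0$. For points $z_i=(\bar z_i,0)$ on it with mutual distances at least $h$, put
$$f_\vartheta(\bar x)=c_0h^s\sum_i\vartheta_i\,\varphi\big((\bar x-\bar z_i)/h\big),\qquad\vartheta_i\in\{0,1\}.$$
For a small constant $c_0\le\frac12$, all these functions lie in $\mathcal H_s$. To see this, approximate by zero on cubes of side at least $h$, and by a Taylor polynomial on smaller cubes.

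The coordinate $\vartheta_i$ affects $m$ only on a set $S_i$ of volume at most $Ch^{s+d-1}$. This set lies in the closed ball $B_i\subset K$ of radius $h$ around $z_i$. An estimate with error at most $c_0h^s/3$ determines $\vartheta$. It therefore suffices to construct two priors under which the average probability of identifying $\vartheta$ is at most, respectively,
$$\frac{C+CNh^{s+d-1}}{\log(1/h)}\qquad\text{and}\qquad\frac{C+CG/g(h)}{\log(1/h)}.\tag{7.2}$$
The smaller of these two bounds gives part (b).

**Too few observations.** Take $k\ge1/(4h)$ points, and let $\vartheta$ be uniform on the $k$ unit vectors. Let $m,q$ belong to $f=0$, and let $m',q'$ belong to the $i$-th unit vector. Write $\mathcal K(x)$ for the Kullback–Leibler divergence of $P'_\Delta(x,\cdot)$ from $P_\Delta(x,\cdot)$. By (3.2), the logarithm of the ratio of the two densities is at most $C(1+|x-y|^2/\Delta)$ in absolute value. Bounding $\mathcal K$ by the symmetrized divergence gives
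$$\mathcal K(x)\le C\int\Big(|q'_\Delta-q_\Delta|(x,y)+\mathbf 1_{S_i}(y)\phi_\Delta(x-y)\Big)\Big(1+\frac{|x-y|^2}\Delta\Big)dy.$$
Insert Lemma 3.4, use $|x-y|^2\le2|x-v|^2+2|v-y|^2$, and absorb the polynomial factors into the Gaussian densities. This yields
$$\mathcal K(x)\le C\int_0^1\!\!\int_{S_i}\phi_{2u\Delta}(x-v)\,dv\,du+C\int_{S_i}\phi_{2\Delta}(x-v)\,dv.$$
In particular $\mathcal K\le C$. Convolving with $\phi_\Delta$ shows that $P'_\Delta\mathcal K(x)\le C\int_{S_i}\phi_{3\Delta}(x-v)dv$. By the chain rule and Lemma 3.1(ii) and (iii), the divergence between the laws of the observations is
$$\mathcal K(x_0)+\mathbb E'\sum_{j=0}^{n-2}P'_\Delta\mathcal K(Y_j)\le C+CNh^{s+d-1}.$$
Fano's inequality bounds the average probability of success by $(C+CNh^{s+d-1}+\log2)/\log k$. This is the first bound in (7.2).

**Balls that are never reached.** Let $\delta=h^\iota$, where $\iota\in(0,1)$ is a small constant. Take $k^2$ points with spacing $\delta$, where $k=\lfloor(4\delta)^{-1/2}\rfloor$. Let $\vartheta$ be uniform on $\{0,1\}^{k^2}$. We allow the estimator to see the whole path on $[0,T]$.

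Let $\mathcal U$ be the set of indices of the balls not hit by time $T$. By the time change representation, the law of the path restricted to $\{\mathcal U=I\}$ does not depend on $(\vartheta_i)_{i\in I}$. Summing over these coordinates shows that the average probability of success is at most
$$\max_\vartheta\ \mathbb E_\vartheta\,2^{-\#\mathcal U}.\tag{7.3}$$

Fix $\vartheta$. Let $B$ be one of the balls and $\tau_B$ its hitting time. Let $x$ have distance at least $\delta/2$ from its center. We claim that, for suitable constants $\iota$ and $c_1$, with $\ell=c_1g(h)$ and $h$ small,
$$\mathbb P^x\big(\tau_B<\infty,\ O_{\tau_B}<\ell\big)\le\tfrac12.\tag{7.4}$$
Put $\tau=\tau_B\wedge\inf\{t:O_t\ge\ell\}$. By the Markov property, (3.2) and (4.1),
$$\begin{aligned}\mathbb E^x\int_0^{\tau+1}\mathbf 1_B(X_t)\,dt&=\int_0^1P_t(x,B)\,dt+\mathbb E^x\int_0^\tau P_1(X_t,B)\,dt\\&\le C|B|\big(g(\delta)+\mathbb E^xO_{\tau+2}\big)\le C|B|\big(g(\delta)+\ell+2\big).\end{aligned}$$
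On the event in (7.4) we have $\tau=\tau_B$. From any point of $B$, the expected time spent in $B$ during the next unit of time is at least $c|B|\int_{h^2}^1t^{-d/2}dt\ge c|B|g(h)$. So the probability in (7.4) is at most $C(g(\delta)+\ell+2)/g(h)$. The ratio $g(\delta)/g(h)$ equals $\iota$ if $d=2$ and tends to zero with $h$ if $d\ge3$. This proves (7.4).

We now follow Matthews (1988), with $O$ as the clock. Divide the balls into $k$ groups of size $k$, and fix one group. Rank its balls by their hitting times, breaking ties at infinity by index. List them in a uniformly random order, independent of $X$. The number of upper records of the ranks along this list is a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1k$. By Chebyshev's inequality, it is at least $L=\lfloor\frac12\log k\rfloor$ outside an event of probability $C/L$.

Explore the path in stages. Each stage lasts until the path reaches the first ball in the list that had not been hit when the stage began. If the whole group is hit, the successive targets are exactly the records. Call a stage short if it is completed and $O$ increases by less than $\ell$ during it. Every stage starts in $x_0$ or in another ball. By (7.4), it is short with conditional probability at most $\frac12$, given the list and the past. So, outside another event of probability $C/L$, at most $3L/4$ of the first $L$ stages are short.

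If neither exceptional event occurs and the whole group is hit by time $T$, then $O_T\ge\ell L/4$. By Markov's inequality and Lemma 3.1(ii), the probability that the whole group is hit by time $T$ is at most
$$p:=\frac CL+\frac{CG}{\ell L}\le\frac{C+CG/g(h)}{\log(1/h)}.$$
With probability at least $1-2p$, at most half of the groups are completely hit, and then $\#\mathcal U\ge k/2$. Therefore (7.3) is at most $2p+2^{-k/2}$. This gives the second bound in (7.2) and completes the proof. ∎
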